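\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{application}[theorem]{Application}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\tr}{\operatorname{tr}}
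\newcommand{\res}{\operatorname{res}}
\newcommand{\wn}{\operatorname{wn}}
\newcommand{\gr}{\operatorname{gr}}

\title[Differential equations in symplectic cohomology]{Differential equations in the symplectic cohomology of anticanonical fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remove an anticanonical fibre $M$ from a symplectic fibration over the sphere. If a Kodaira--Spencer class vanishes, the symplectic cohomology of the complement carries a connection. Seidel showed that, under a further hypothesis on Gromov--Witten invariants, the Borman--Sheridan class $s$ satisfies a Riccati equation. We remove that hypothesis. Whenever the connection is defined, the direction of differentiation is a polynomial $P([M])$ in quantum cohomology, and $\nabla s = P(s)$. We determine exactly when the connection is defined, give an example with twisted coefficients where $P$ is cubic, and extend the formula to classes of higher degree.
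\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed symplectic manifold fibred over $\bC P^1$, whose fibre $M$ represents the first Chern class. Suppose that the small quantum cohomology of $F$, with Novikov variable $q$, has a relation
\begin{equation} \label{eq:relation}
q^{-1}[\omega_F] = P([M]),
\end{equation}
where $P$ is a polynomial with $q$-dependent coefficients. Then any simple eigenvalue $\lambda$ of quantum multiplication by $[M]$ solves
\begin{equation} \label{eq:ode}
\partial_q \lambda = P(\lambda).
\end{equation}
This is a form of Dubrovin's observation that the eigenvalues are canonical coordinates \cite{dubrovin}. One has $[M] \ast [M] = z^{(1)} + 4z^{(2)}$, where $z^{(1)} \in H^2(F)$ counts sections and $z^{(2)} \in H^0(F)$ counts bisections. Hence, the quadratic case of \eqref{eq:relation} is
\begin{equation} \label{eq:seidel-assumption}
q^{-1}[\omega_F] = \psi z^{(1)} - \eta [M], \qquad P(\lambda) = \psi\lambda^2 - \eta\lambda - 4z^{(2)}\psi.
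\end{equation}
In that case, \eqref{eq:ode} is a Riccati equation \cite[Section 3]{seidel2half}.

In \cite{seidel3}, Seidel found the same equation in the symplectic cohomology of $E = F \setminus M$. If the image of $q^{-1}[\omega_F]$ in $\SH^2(E)$ is zero, there is a connection $\nabla$ which differentiates with respect to $q$. Seidel's main theorem \cite[Theorem 2.11]{seidel3} assumes \eqref{eq:seidel-assumption}, and concludes that the Borman--Sheridan class $s \in \SH^0(E)$ satisfies the Riccati equation, for a suitable choice of auxiliary cochain.

Here, we prove the result without assuming \eqref{eq:seidel-assumption}. Whenever the connection is defined, a relation \eqref{eq:relation} holds automatically, and
\begin{equation}
\nabla s = P(s)
\end{equation}
for every choice of auxiliary cochain. We also give a necessary and sufficient condition, in terms of Gromov--Witten invariants, for the connection to be defined. We allow twisted coefficients and any direction of differentiation. Then every fibration has a connection in the direction of $z^{(1)}$, and there are examples where $P$ is cubic. For Lefschetz fibrations with untwisted coefficients, our criterion shows that Seidel's assumption is necessary. Finally, we compute the connection on classes of higher degree. This describes it completely for pencils on Fano complete intersections. In general, one of its components in positive degrees is left undetermined (Remark \ref{th:open}).

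The work following \cite{seidel3} has gone in other directions. Connections on finite-dimensional Floer groups are constructed in \cite{seidel4}. Applications to Fukaya categories, again under \eqref{eq:seidel-assumption}, are announced in \cite{seidel8}. The idea of enforcing \eqref{eq:seidel-assumption} by a bulk deformation appears in \cite{seidel2half} and \cite[Remark 2.9]{seidel3}. Wilkins \cite{wilkins} proved the conjecture on equivariant Borman--Sheridan classes from \cite{seidel3}. For ample divisors, symplectic cohomology has been related to Gromov--Witten theory in \cite{diogo-lisi, gp1, gp2, tonkonog, pomerleano-seidel}.

Our main argument is a recursion which raises the degree of $P$ by one. It is built on Seidel's device of letting two marked points collide \cite[Lemma 8.4]{seidel3}. Section \ref{sec:results} states the results. Section \ref{sec:thimbles} sets up the moduli spaces, and Section \ref{sec:recursion} proves the recursion. Section \ref{sec:module} describes multiplication by $s$. Section \ref{sec:conclusion} uses that description to show that the recursion reaches every direction in which the connection is defined, and completes the proofs.

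\section{The results\label{sec:results}}

\subsection{Connections}
The geometry is that of \cite[Setup 7.1]{seidel3}. In particular, the singularities of the fibration are unrestricted.

\begin{setup}
$F$ is a closed connected symplectic manifold of dimension $2n$. It comes with a map $p: F \to \bC P^1$ which is a trivial symplectic fibration near $0$. The fibre $M = F_0$ is connected and Poincar\'e dual to $c_1(F)$. Write $E = F \setminus M$, and $i: M \to F$ for the inclusion.
\end{setup}

\begin{setup}
$\bK$ is the Novikov field in $q$ over some field containing $\bR$, and $\partial$ is a $q$-adically continuous derivation of $\bK$. Fix finitely many oriented codimension two submanifolds $\Omega_j \subset F$ transverse to $M$, and $t_j \in \bK^\times$ with $\sum_j \mathrm{val}(t_j) [\Omega_j] = [\omega_F]$. A curve $u$ is counted with weight $\prod_j t_j^{u \cdot \Omega_j}$. Set
\[
V = \textstyle\sum_j t_j^{-1} (\partial t_j)\, \Omega_j, \qquad v = [V] \in H^2(F;\bK).
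\]
\end{setup}

The \emph{standard coefficients} are those of \cite{seidel3}: the $t_j$ are powers of $q$ and $\partial = \partial_q$, so that $v = q^{-1}[\omega_F]$. Seidel's construction of connections uses only that differentiating the weight of $u$ multiplies it by $u \cdot V$. It therefore applies in our generality. From now on, ordinary cohomology has $\bK$-coefficients, and $\partial$ acts on it through those coefficients.

We recall the outcome of that construction \cite[Sections 2a, 11c]{seidel3}. Symplectic cohomology is a BV algebra, with product $\bullet$, bracket $[\cdot,\cdot]$ and BV operator $\Delta$. There is a PSS map $B: H^*(E) \to \SH^*(E)$, which we also apply to classes on $F$ by first restricting them. The \emph{Kodaira--Spencer class} is $B(v)$. If it vanishes, a cochain $\theta$ bounding the underlying cocycle determines a class $a \in \SH^0(E)$, as well as a connection $\nabla$ covering $\partial$, which is a derivation of the product. One sets $\nabla^c = \nabla + c\,a\bullet$. Changing $\theta$ by $\alpha \in \SH^1(E)$ has the effect
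\begin{equation} \label{eq:change}
\nabla \longmapsto \nabla - [\alpha,\cdot], \qquad a \longmapsto a + \Delta\alpha.
\end{equation}

Counting thimbles which intersect $M$ once, at their centre and along a given cycle, defines
\[
\sigma: H^*(M) \longrightarrow \SH^*(E).
\]
This is an instance of the log PSS map of Ganatra--Pomerleano \cite{gp1}. The Borman--Sheridan class is $s = \sigma(1)$. We will see that $\SH^0(E)$ is the polynomial ring $\bK[s]$. We use $s$ as a formal variable too, and extend $B$ and $\sigma$ to be $\bK[s]$-linear.

\subsection{Main results}
Let $\ast^{(k)}$ be the part of the quantum product on $F$ which counts spheres of intersection number $k$ with $M$. It has degree $-2k$. Define
\[
Sx = [M] \ast^{(1)} x, \qquad v_j = S^j[M] \in H^2(F).
\]
Thus $v_0 = [M]$ and $v_1 = z^{(1)}$. Let $m \in \{1,2,\dots,\infty\}$ be the smallest $j$ such that $v_j|M \neq 0$.

\begin{theorem} \label{th:existence}
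The Kodaira--Spencer class vanishes if and only if
\begin{equation} \label{eq:f}
v = f(S)[M] \quad \text{for some $f \in \bK[s]$ of degree $\leq m$.}
\end{equation}
\end{theorem}

Given such an $f$, define
\begin{equation} \label{eq:p}
w = \frac{f(s) - f(S)}{s - S}\,[M] \in H^2(F)[s], \qquad P = s f - [M] \ast^{(2)} w \in \bK[s].
\end{equation}
If $P_k$ is the polynomial associated to $f = s^k$, then
\begin{equation} \label{eq:p-recursion}
P_0 = s, \qquad P_{k+1} = sP_k - [M] \ast^{(2)} v_k.
\end{equation}
For $k<m$, we have $[M] \ast^{(0)} v_k = [M] \smile v_k = 0$, and hence $[M] \ast v_k = v_{k+1} + [M] \ast^{(2)} v_k$. By induction and linearity, it follows that
\[
v = P([M]) \quad \text{in the quantum cohomology of $F$.}
\]

\begin{theorem} \label{th:main}
Suppose that the Kodaira--Spencer class vanishes, and take $f$ as in \eqref{eq:f}. There is a bounding cochain for which
\begin{equation} \label{eq:main}
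\nabla s = P(s), \qquad a = f(s) - P'(s),
\end{equation}
and such that for all $x \in H^*(F)$ and $y \in H^*(M)$,
\begin{align}
\label{eq:main-b}
\nabla B(x) & = B(\partial x) - B(w \ast^{(1)} x), \\
\label{eq:main-sigma}
\nabla \sigma(y) & = \sigma(\partial y) + f(s) \bullet \sigma(y) - B(w \ast^{(2)} i_*y).
\end{align}
If $m<\infty$, then $f$ is unique, and \eqref{eq:main} holds for every bounding cochain. This applies whenever $v|M \neq 0$, and in particular for the standard coefficients.
\end{theorem}

For $f = \psi s - \eta$, one gets $w = \psi[M]$ and the polynomial $P$ from \eqref{eq:seidel-assumption}, and $a = -\psi s$. In that case, \eqref{eq:main} is Seidel's theorem. We then have one more formula, which covers classes that do not extend to $F$.

\begin{proposition} \label{th:open-classes}
Suppose that $f = \psi s - \eta$. For $x \in H^*(E)$, let $x|M$ be its restriction to a fibre close to $M$. The connection from Theorem \ref{th:main} satisfies
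\begin{equation} \label{eq:open-classes}
\nabla B(x) = B(\partial x) + \psi \big( \sigma(x|M) - s \bullet B(x) \big).
\end{equation}
\end{proposition}

Let $I \subset \SH^*(E)$ be the $\bK[s]$-submodule generated by $B(H^*(F))$ and $\sigma(H^*(M))$. Theorem \ref{th:main} describes the connection on $I$. The next result shows that the induced connection on $\SH^*(E)/I$ is determined by duality.

\begin{theorem} \label{th:trace}
There is a $\bK[s]$-linear surjection $\tr: \SH^{2n-1}(E) \to \bK[s]$, such that $I$ is its own orthogonal complement for the pairing $\tr(\xi_1 \bullet \xi_2)$. The connection from Theorem \ref{th:main} satisfies
\begin{equation} \label{eq:trace}
\tr(\nabla \xi) = (\partial + P\partial_s + 2f - P') \tr(\xi).
\end{equation}
\end{theorem}

\subsection{Lefschetz fibrations and examples}
For Lefschetz fibrations, Theorem \ref{th:existence} usually simplifies.

\begin{corollary} \label{th:converse}
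Let $p$ be a Lefschetz fibration. Suppose that $n \geq 3$, or that the coefficients are standard. Then the Kodaira--Spencer class vanishes if and only if $v$ is a linear combination of $z^{(1)}$ and $[M]$. In particular, Assumptions 2.1 and 2.7 of \cite{seidel3} are equivalent.
\end{corollary}

\begin{application}
Take any $F$. Let the $[\Omega_j]$ be a basis of $H^2(F;\bQ)$, and $t_j = y_j q^{\mu_j}$, where the $y_j$ are independent variables adjoined to the ground field. Write $z^{(1)} = \sum_j z_j[\Omega_j]$, and set $\partial = \sum_j z_j y_j \partial_{y_j}$. Then $v = z^{(1)}$. Hence the connection is always defined, and the results above hold with $f = s$. In particular, $\nabla s = s^2 - 4z^{(2)}$.
\end{application}

\begin{corollary} \label{th:complete}
The formulae \eqref{eq:main}--\eqref{eq:trace} and the Leibniz rule determine $\nabla$ on all of $\SH^*(E)$ in the following cases.

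(i) $\deg(f) \leq 1$ and $H^{\mathrm{odd}}(F) = 0$.

(ii) $F$ is obtained, as in \cite[Application 2.8]{seidel3}, from an anticanonical Lefschetz pencil on a Fano complete intersection of dimension $n \geq 3$ in projective space, and the coefficients are standard.
\end{corollary}

Equations of higher degree do occur.

\begin{example} \label{th:cubic}
Let $F$ be the rational elliptic surface given by a generic pencil of cubics, with exceptional curves $D_1,\dots,D_9$. Take $[\omega_F] = [D_1] + [D_2] + \mu[M]$ with $\mu>1$. Modify the standard coefficients by the sign $(-1)^{u \cdot (D_1+D_3)}$, keeping $\partial = \partial_q$. Then \eqref{eq:seidel-assumption} fails, but the Kodaira--Spencer class vanishes, and
\[
\nabla s = c_3 s^3 + c_1 s, \qquad c_3 = -q^{1-2\mu} + \text{higher powers of $q$}.
\]
\end{example}

\begin{remark} \label{th:open}
In general, our formulae determine $\nabla$ only up to a degree zero $\bK[s]$-linear map $\SH^*(E)/I \to I$. We do not know whether that remaining component can always be expressed through Gromov--Witten invariants.
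\end{remark}

\section{Thimbles with marked points\label{sec:thimbles}}

This section expresses the connection, applied to classes defined by thimbles, through a two-parameter moduli space. The analysis consists of the classical transversality and gluing arguments, as in \cite{mcduff-salamon, seidel3}.

\subsection{Families of surfaces}
We use the Floer data of \cite[Sections 7a, 10a]{seidel3}. Fix a closed disc $U$ around $0$ over which the fibration is trivial. Over $U$, the map $p$ is pseudo-holomorphic, and each Hamiltonian rotates $U$ clockwise with constant speed $\alpha \notin \bZ$, called its \emph{slope}. The Floer complexes are generated by orbits in $E$. They can be embedded into the complexes defining $\SH^*(E)$, compatibly with all operations \cite[Discussion 11.16]{seidel3}. We usually omit continuation maps from the notation.

The \emph{degree} of a map is its intersection number with $F_b$, for $b \in U \setminus \{0\}$. The following facts come from \cite[Lemmas 7.5--7.8 and Section 10a]{seidel3}.
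\begin{itemize}
\item[(a)] The degree of a holomorphic sphere equals its Chern number, and is nonnegative. A sphere of degree zero which meets $p^{-1}(U)$ lies in a fibre.
\item[(b)] A solution not contained in $F_0$ intersects $F_0$ positively. Its degree is that intersection number, plus one term for each end which converges to an orbit in $F_0$. That term is $>\alpha$ for an input of slope $\alpha$, and $>-\alpha$ for an output of slope $\alpha$.
\item[(c)] A solution of degree zero with limits in $E$ avoids $p^{-1}(U \setminus \partial U)$.
\end{itemize}

A \emph{family} $\cR$ is a compact oriented manifold with corners which parametrizes genus zero surfaces with one output. The surfaces carry Floer data and marked points, and may be broken over boundary faces. Each marked point has a \emph{constraint}, which is a pseudo-cycle that it must map to. If the constraint lies in $F_0$, we call it an \emph{$F_0$-point}. We count solutions with limits in $E$, whose degree is the number of $F_0$-points. On each surface or component with $d$ such points, we require the slopes of the output and inputs to satisfy
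\begin{equation} \label{eq:slopes}
\alpha^- \geq d + \textstyle\sum_j \alpha_j^+.
\end{equation}
The following argument is that of \cite[Lemma 8.1]{seidel3}; see also \cite[Section 2.1]{pomerleano-seidel}.

\begin{lemma} \label{th:compactness}
In a Gromov limit of such solutions, all orbits lie in $E$, and all Floer trajectories have degree zero. The degree of a bubble tree is at most the number of $F_0$-points which converge to its attaching point.
\end{lemma}

\begin{proof}
Take a component not contained in $F_0$. Local intersection numbers are preserved in the limit. So, together with its bubbles, that component has at least as many intersections with $F_0$ as it has $F_0$-points. Next, take a maximal connected union of orbits and components lying in $F_0$, carrying $d$ of the $F_0$-points. By (b) and \eqref{eq:slopes}, the adjacent ends contribute more than $d$ to the total degree. All other contributions are nonnegative. Hence such a union cannot occur, and the intersections forced by the $F_0$-points are the only ones.
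\end{proof}

\subsection{Collisions}
Identify the thimble with $\bC$, with the output at infinity. We will use up to three marked points.
\begin{itemize}
\item The point $\zeta_0$ has constraint $Y$, with rational coefficients. This is either a generic cycle in $F$, in which case we set $\ell = 0$, or a generic cycle in $F_0$, in which case $\ell = 1$. In both cases, $[Y]$ is its class in $F$, and $k$ its codimension in $F$.
\item The point $\zeta$ has constraint $K$, a pseudo-cycle with $\bK$-coefficients in general position with respect to $F_0$. It has codimension two whenever $\zeta_0$ is present.
\item The point $\zeta'$ has constraint $F_0$. When $\zeta'$ is present, $K$ is a cycle disjoint from $F_0$.
\end{itemize}
Near $\zeta_0$ and $\zeta'$, we take the Hamiltonian term to be zero, and the almost complex structure to be a fixed generic one.

The thimble with only $\zeta_0 = 0$ defines a cocycle $b_Y$. It represents the image of the class of $Y$ under $B$ if $\ell = 0$, or under $\sigma$ if $\ell = 1$. Similarly, the thimble with only $\zeta = 0$ defines $b_K$. Let $SK$ be the pseudo-cycle swept out by degree one spheres with a marked point on $K$. By the divisor axiom, it represents $S[K]$.

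\begin{lemma} \label{th:collisions}
(i) Suppose that $\zeta$ and $\zeta'$ never meet, and that the loci $\zeta = \zeta_0$ and $\zeta' = \zeta_0$ have codimension at least two in $\cR$. Then sphere bubbling and tangency to $F_0$ have codimension at least two.

(ii) Suppose that $\zeta - \zeta' = re^{i\phi}$ near a boundary face of $\cR$, where $r \geq 0$ is a collar coordinate, and that both points stay away from $\zeta_0$. Then that face contributes like the family in which the two points are replaced by a single one, with constraint $SK$.
\end{lemma}

\begin{proof}
(i) Nonconstant spheres of degree zero sweep out a set of codimension four, and are dealt with as usual. Trees of degree $g>0$ sweep out a set of codimension $\geq 4-2g$, and those which meet $Y$ sweep out one of codimension $\geq k+2-2g$. Both bounds improve by two for reducible or multiply covered trees. Splitting off such a tree lowers the index by $2g$. It also replaces the constraints at the absorbed marked points by a single constraint at the attaching point. By Lemma \ref{th:compactness}, the possibilities are as follows. The last three columns list codimensions, and the last row is the case of tangency.
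\[
\begin{array}{l|c|c|c|c}
\text{points involved} & g & \text{old constraints} & \text{new constraint} & \text{locus in $\cR$} \\ \hline
\zeta' & 1 & 2 & 2 & 0 \\
\zeta_0 \;\; (\ell = 1) & 1 & k & k & 0 \\
\zeta_0 \text{ and one of } \zeta, \zeta' & 1 & k+2 & k & 2 \\
\zeta_0, \zeta' \;\; (\ell = 1) & 2 & k+2 & k-2 & 2 \\
\zeta_0, \zeta' \;\; (\ell = 1) & 0 & k+2 & k+2 & 2
\end{array}
\]
The stratum has codimension at least $2g - \text{old} + \text{new} + \text{locus}$, which is $2$ in every row.

(ii) Since $K$ is disjoint from $F_0$, a tree containing both points has positive degree, by (a). That degree is one, by Lemma \ref{th:compactness}. Outside higher codimension, the tree is a single sphere, on which $\zeta'$ is the unique intersection point with $F_0$. Counting these configurations means imposing the constraint $SK$. Parametrize the sphere so that $\zeta'$, $\zeta$ and the node are $0$, $1$ and $\infty$. The gluing parameter is then $re^{i\phi}$, so each configuration is the limit of exactly one end of the moduli space. Compare \cite[Remark 8.5]{seidel3}.
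\end{proof}

\subsection{Closing off a family}
Let $K$ have codimension two, and let $\theta$ be a cochain with $d\theta = b_K$. Take a family $\cR$ of thimbles, and a union $\cS$ of its boundary faces. Suppose that over $\cS$, the point $\zeta$ is distinct from the other marked points and has a \emph{framing}, meaning a tangent direction.

Attach a collar $\cS \times [0,\infty]$, along which we stretch a neck around $\zeta$ until the thimble defining $b_K$ splits off. The framing specifies how that thimble is rotated. The remaining surfaces have an input at $\zeta$, and define an operation $\phi_{\cS}$. Set
\[
\langle \cR \rangle_{K,\theta} = (\text{the count over the enlarged family}) \pm \phi_{\cS}(\theta).
\]
The sign is the one for which the two terms $\phi_{\cS}(b_K)$ in $d\langle \cR \rangle_{K,\theta}$ cancel. We say that $\cR$ has been \emph{closed off} along $\cS$. If the only collisions are those of Lemma \ref{th:collisions}, then counting the ends of one-dimensional moduli spaces gives
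\begin{equation} \label{eq:stokes}
d\langle \cR \rangle_{K,\theta} = \pm \langle \cR' \rangle_{K,\theta}.
\end{equation}
Here $\cR'$ is the rest of the oriented boundary of $\cR$, closed off along $\partial\cS$, and the sign depends only on dimensions.

In particular, a two-dimensional family closed off along its entire boundary gives a cocycle. Applying \eqref{eq:stokes} to $\cR \times [0,1]$ shows two things. The class of that cocycle is invariant under deformations, including changes of Floer data. It is also zero if $\zeta$ stays away from the other marked points and its framing extends over $\cR$.

\subsection{The connection}
Let $\zeta_0 = 0$, and let $\zeta$ range over the closed unit disc $\bD$, with its complex orientation. Given $c \in \bZ$, use the framing $\zeta^{-c}$ along $\partial\bD$. Define
\[
L^c(K,\theta;Y) = [\langle \bD \rangle_{K,\theta}] \in \SH^*(E).
\]
Also, let $a(K,\theta) = [\Delta\theta - \beta_K]$, where $\beta_K$ is the standard primitive of $-\Delta b_K$ \cite[Lemma 7.13]{seidel3}. For $K = V$, this is the definition of $a$.

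\begin{lemma} \label{th:l}
Both $L^c$ and $a$ are linear in $(K,\theta)$, and they have the following properties.

(i) $L^c(V,\theta;Y) = \nabla^c[b_Y]$.

(ii) $L^c(K,\theta;Y) = L^0(K,\theta;Y) + c\, a(K,\theta) \bullet [b_Y]$, and $L^{-1}(K,\theta;F) = -a(K,\theta)$.

(iii) For $\dag \neq 0$ in the interior of $U$, we have $b_{F_\dag} = 0$. Moreover, $a(F_\dag,0) = 0$ and $L^c(F_\dag,0;Y) = \ell\,[b_Y]$.

(iv) If $\tilde{K}$ is homologous to $K$ in $F$, there is a $\tilde\theta$ such that $(\tilde{K},\tilde\theta)$ has the same $L^c$ and $a$ as $(K,\theta)$.
\end{lemma}

\begin{proof}
Let $b_Y^K$ count the same thimbles as $b_Y$, each with an extra factor $u \cdot K$. Consider
\begin{equation} \label{eq:seidel-formula}
C(b_Y^K) - h_K^+(b_Y) + \rho_K^c(b_Y) - [\theta,b_Y]^c,
\end{equation}
with notation from \cite[Sections 9a, 11b]{seidel3}. Here $C$ is a continuation map. The term $-h_K^+$ counts the same cylinders, with a point constrained to $K$ anywhere in the input half. The term $\rho_K^c$ pulls out that point along the middle circle, and $[\cdot,\cdot]^c$ is the bracket for which the resulting input has framing $\zeta^{-c}$.

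Glue the thimble to the cylinder, letting $\zeta$ range over the thimble and the input half of the cylinder. Do the same gluing in the last two terms. Varying the gluing length gives a cobordism from \eqref{eq:seidel-formula} to $\langle\bD\rangle_{K,\theta}$, as in the first step of \cite[Lemma 9.6]{seidel3}. The first two terms become the disc, the third the collar, and the fourth the term containing $\theta$. By Lemma \ref{th:collisions}(i), there is no further boundary. So \eqref{eq:seidel-formula} represents $L^c$.

We have $b_Y^V = \partial b_Y$. Hence, for $K = V$, \eqref{eq:seidel-formula} is the definition of $\nabla^c b_Y$ \cite[Section 11c]{seidel3}. This proves (i). The first part of (ii) is \cite[Lemma 11.12]{seidel3}, whose proof concerns only the last two terms of \eqref{eq:seidel-formula} and applies to any $K$. For $Y = F$, the point $\zeta_0$ can be forgotten. The constant framing then extends over $\bD$, so $L^0 = 0$, which gives the second part.

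By (c), no solution of degree zero meets $F_\dag$. Hence $b_{F_\dag}$, $\beta_{F_\dag}$ and the last three terms of \eqref{eq:seidel-formula} vanish. In the first term, $u \cdot F_\dag = \ell$. This proves (iii).

For (iv), choose a pseudo-chain $A$ with boundary $\tilde{K} - K$, as in \cite[Remark 9.2]{seidel3}, and set $\tilde\theta = \theta + b_A$. Use $A$ as the constraint over the disc and its collar. The boundary of $A$ and the end of the collar together contribute $\langle\bD\rangle_{\tilde{K},\tilde\theta} - \langle\bD\rangle_{K,\theta}$. The statement for $a$ follows from (ii).
\end{proof}

\section{The recursion\label{sec:recursion}}

This section proves the formulae in Theorem \ref{th:main} and Proposition \ref{th:open-classes}, given \eqref{eq:f}. The main step is the following.

\begin{proposition} \label{th:recursion}
Let $d\theta = b_K$, where $K$ is disjoint from $F_0$. There is a cochain $\theta'$ with $d\theta' = b_{SK}$, such that for all $Y$,
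\begin{align}
\label{eq:recursion}
L^0(SK,\theta';Y) & = s \bullet L^0(K,\theta;Y) - B([K] \ast^{(\ell+1)} [Y]), \\
\label{eq:a-recursion}
a(SK,\theta') & = s \bullet a(K,\theta) - L^0(K,\theta;F_0).
\end{align}
\end{proposition}

\subsection{The new bounding cochain}
Take the family of thimbles with $\zeta = 0$ and $\zeta' = -r$, where $r \in [0,\epsilon]$ and $\epsilon$ is small. Close it off at $r = \epsilon$, with framing $1$. By Lemma \ref{th:collisions}(ii) and \eqref{eq:stokes}, the differential of the resulting cochain is $\pm b_{SK}$. We define $\theta'$ to be that cochain, with the sign for which $d\theta' = b_{SK}$.

\begin{lemma} \label{th:substitution}
Let $\cR$ be a two-dimensional family in which $\zeta$ has constraint $SK$, with framing $e^{i\phi}$ along $\partial\cR$. Form $\hat\cR$ by attaching $\partial\cR \times [0,\epsilon]$, over which $\zeta$ has constraint $K$ and $\zeta' = \zeta - re^{i\phi}$. Then $\langle \cR \rangle_{SK,\theta'}$ and $\langle \hat\cR \rangle_{K,\theta}$ are cohomologous.
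\end{lemma}

\begin{proof}
By definition of $\theta'$, the first cocycle comes from closing off a family with $(K,\theta)$. That family has three parts. The first is $\cR$. The second is $\partial\cR \times [0,\infty]$, where a neck is stretched around $\zeta = \zeta'$. The third is $\partial\cR \times [0,\epsilon]$, where the two points move apart on the component which has split off.

Now let the neck length and $r$ vary independently. This gives a family over $\partial\cR \times [0,\infty] \times [0,\epsilon]$, which we close off along $r = \epsilon$. Its other faces are the second and third parts above, and the part attached to form $\hat\cR$. The result follows from \eqref{eq:stokes}.
\end{proof}

\subsection{Proof of Proposition \ref{th:recursion}}
Consider thimbles with marked points
\begin{equation} \label{eq:cylinder}
\zeta_0 = 0, \qquad \zeta \in \bD, \qquad \zeta' = \zeta - r, \quad r \in [0,2].
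\end{equation}
Close off this three-dimensional family along $\partial\bD \times [\epsilon,2]$, with framing $1$. The loci $\zeta = 0$ and $\zeta' = 0$ are line segments. Hence Lemma \ref{th:collisions} applies everywhere except at the point $(\zeta,r) = (0,0)$. There are three boundary contributions.

\emph{The face $r = 2$.} Here $\zeta'$ can be deformed linearly to the constant point $-2$, without meeting the other two points. Then stretch necks around $\zeta'$ and along $|z| = 3/2$. The surface breaks into a pair-of-pants, the thimble defining $s$, and the family defining $L^0$. The contribution is $s \bullet L^0(K,\theta;Y)$.

\emph{The face $r = 0$ away from the origin, together with $\partial\bD \times [0,\epsilon]$.} By Lemmas \ref{th:collisions}(ii) and \ref{th:substitution}, the contribution is $L^0(SK,\theta';Y)$.

\emph{The origin.} All three points collide, and there is a bubble tree of degree $g$ with $1 \leq g \leq \ell+1$. We lose three parameters, and the old constraints have codimension $k+4$.

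Suppose first that $\ell = g = 1$. The principal component still meets $F_0$ at the attaching point. The degree one sphere meets $F_0$ only once. By (a), the attaching point is therefore joined, inside $F_0$, both to $Y$ and to that sphere. This is a constraint of codimension $\geq k+2$. The stratum has codimension at least $3 + 2 - (k+4) + (k+2) = 3$, and does not contribute.

This leaves $g = \ell+1$. The new constraint has codimension $k+2-2g$, so the stratum has codimension one. Outside higher codimension, the tree is a single simple sphere, transverse to $F_0$ and $K$, on which the three marked points and the node are distinct. If $\ell = 0$, then $\zeta'$ is the unique intersection of that sphere with $F_0$. If $\ell = 1$, it is the unique one other than $\zeta_0$. Forgetting $\zeta'$, we are left with spheres of degree $\ell+1$ with one point on $Y$, one on $K$, and one attached to the centre of a degree zero thimble. Their count represents $B([K] \ast^{(\ell+1)} [Y])$.

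Put $\zeta'$, $\zeta$ and the node at $0$, $1$ and $\infty$ on the sphere. The gluing parameter is $r$, so each configuration gives exactly one end. For fixed $r$, the parameter $\zeta \in \bD$ depends holomorphically on the position of $\zeta_0$ on the sphere. The intersection at $\zeta'$ is positive, and gluing preserves the standard orientations. Hence these solutions enter into the count over $\bD \times \{r\}$ with their usual signs, just like those near the rest of the face $r = 0$.

The first contribution is therefore cohomologous to the sum of the other two. This is \eqref{eq:recursion}.

For \eqref{eq:a-recursion}, apply Lemma \ref{th:substitution} to $L^{-1}(SK,\theta';F)$. There is no point $\zeta_0$. After a translation, we may therefore take the marked surface and its Floer data to be constant over $\bD$. Then $\bD$ carries no isolated solutions. Over the attached annulus, $\zeta - \zeta' = re^{i\phi}$ runs through a punctured disc, with its complex orientation and the radial framing. After translating $\zeta'$ to the origin and rescaling, this is the family defining $L^{-1}(K,\theta;F_0)$. Hence
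\[
L^{-1}(SK,\theta';F) = L^{-1}(K,\theta;F_0).
\]
By Lemma \ref{th:l}(ii), this is \eqref{eq:a-recursion}. \qed

\subsection{Solving the recursion}
Start with $(K_0,\theta_0) = (F_\dag,0)$. Suppose that we have $(K_j,\theta_j)$ with $[K_j] = v_j$ and $j<m$. Since $v_j|M = 0$, Lemma \ref{th:l}(iv) allows us to replace $K_j$ by a cycle disjoint from $F_0$. (For $j = 0$, we keep $F_\dag$.) Proposition \ref{th:recursion} then gives $(K_{j+1},\theta_{j+1})$. By induction, starting from Lemma \ref{th:l}(iii),
\begin{equation} \label{eq:solution}
L^0(K_j,\theta_j;Y) = \ell\, s^j \bullet [b_Y] - \sum_{h<j} s^{j-1-h} \bullet B(v_h \ast^{(\ell+1)} [Y]).
\end{equation}
For $Y = F_0$, this is $P_j(s)$. Hence $a_j = a(K_j,\theta_j)$ satisfies $a_0 = 0$ and $a_{j+1} = sa_j - P_j$. Differentiating \eqref{eq:p-recursion} shows that the solution is $a_j = s^j - P_j'$.

If $f = \sum_j f_js^j$ is as in \eqref{eq:f}, then $\sum_j f_jK_j$ is homologous to $V$. Lemma \ref{th:l}(iv) turns $\sum_j f_j\theta_j$ into a bounding cochain for $b_V$. By Lemma \ref{th:l}(i), the formulae \eqref{eq:main}--\eqref{eq:main-sigma} hold for rational $x$ and $y$. The Leibniz rule extends them to $\bK$-coefficients.

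\subsection{Proof of Proposition \ref{th:open-classes}}
The argument extends \cite[Proposition 9.5]{seidel3}, which is the case $x = 1$. Represent a rational class $x \in H^*(E)$ by a generic pseudo-chain $Y$ in $F$ with boundary in $F_\dag$. It is transverse to $F_0$, and $Y \cap F_0$ represents $x|M$. Solutions of degree zero do not see $\partial Y$, so Lemma \ref{th:l} still holds, with $\ell = 0$. Since $\nabla^{-1} = \nabla + \psi s\bullet$, it suffices to show that
\begin{equation} \label{eq:radial}
L^{-1}(SF_\dag,\theta_1;Y) = \sigma(x|M).
\end{equation}

The left side is independent of $\dag$. Indeed, $SF_\dag$ is swept out by all degree one spheres, whatever $\dag$ is. Moving $\dag$ changes $\theta_1$ by a coboundary, since the bubbled configurations are constant in that deformation and so are never isolated. The Floer complex is finite-dimensional, so a class which has representatives of arbitrarily large valuation is zero. We may therefore fix an energy bound first, and then take $\dag$ close to $0$.

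For such $\dag$, each degree one solution in the compact families under consideration meets $F_\dag$ exactly once. To see this, note that by Gromov compactness and Lemma \ref{th:compactness}, all its intersections with $F_\dag$ lie close to its $F_0$-point. The Hamiltonian term vanishes there, so these intersections are positive, and they add up to one. In particular, if $u(\zeta) \in F_\dag$ and $\zeta \neq \zeta_0$, then $u(\zeta_0) \notin \partial Y$. So Lemma \ref{th:substitution} continues to hold.

Replace \eqref{eq:cylinder} by
\[
\zeta_0 = 0, \qquad \zeta \in \bD \setminus \{0\}, \qquad \zeta' = (1-r)\zeta, \quad r \in [0,1],
\]
with $K = F_\dag$ and the radial framing. As just explained, $\partial Y$ does not contribute. If a sphere of degree one bubbles off, the principal component avoids $F_\dag$ by (c), so $r \to 0$ or $\zeta \to 0$. In the second case, the limit is an isolated configuration with a sphere through $Y$. With the node at infinity, the three marked points on that sphere would have to be collinear. This is one more real condition, which fails for generic $Y$.

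Two contributions remain. The face $r = 0$, together with $\partial\bD \times [0,\epsilon]$, gives the left side of \eqref{eq:radial}. On the face $r = 1$, the constraint at $0$ is $Y \cap F_0$. This gives $L^{-1}(F_\dag,0;Y \cap F_0)$, which is $\sigma(x|M)$ by Lemma \ref{th:l}(iii). \qed

\section{Multiplication by the Borman--Sheridan class\label{sec:module}}

To identify the kernel of $B$, we need the following tool. Write $\iota: H^*_c(E) \to H^*(E)$ for the natural map. Write $S: H^*_c(E) \to H^*(E)$ for the map which extends a class to $F$, applies $S$, and restricts. Let $\kappa: H^*(M) \to H^{*+1}_c(E)$ be the connecting map of the pair $(F,M)$.

\begin{proposition} \label{th:sequence}
There is a long exact sequence of $\bK[s]$-modules
\begin{equation} \label{eq:sequence}
\cdots \to H^*_c(E)[s] \xrightarrow{s\iota - S} H^*(E)[s] \xrightarrow{B} \SH^*(E) \xrightarrow{\delta} H^{*+1}_c(E)[s] \to \cdots
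\end{equation}
Up to signs depending only on degrees,
\begin{equation} \label{eq:delta}
\delta\sigma(y) = \kappa(y), \qquad \textstyle\int_E \delta(\xi \bullet B(x)) = \int_E \delta(\xi) \smile x.
\end{equation}
\end{proposition}

The shape of \eqref{eq:sequence} is suggested by Beilinson's resolution of sheaves on the projective line \cite{beilinson}. The proof filters by winding numbers, as in \cite{mclean}. That the graded pieces and their products are local near the divisor is familiar from \cite{gp2}.

\subsection{The filtration}
After shrinking $U$, choose a concentric annulus $W$ surrounding it, inside a disc over which the fibration and the $\Omega_j$ are products. The side of $p^{-1}(W)$ containing $F_0$ is called \emph{near}, and the other side \emph{far}.

Let $\alpha<0$ be non-integer. A Hamiltonian defining $\SH^*(E)$ has \emph{type} $\alpha$ if it rotates $W$ with slope $\alpha$, and is of the following form on the near side: it is a small perturbation of a function of $|p|$, whose slope increases monotonically from $\alpha$ to $\infty$. For a near orbit $x$, let $\wn(x) > \alpha$ be the clockwise winding number of $p(x)$. For a far orbit, set $\wn(x) = \alpha$.

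On each surface, we require $p$ to be holomorphic over $W$. The Hamiltonian term there should be the clockwise rotation given by a one-form $\gamma$ with $d\gamma \geq 0$. This is possible whenever the type of the output is at most the sum of the types of the inputs. The inequality is opposite to the one used close to $F_0$, where we keep the previous conditions.

\begin{lemma} \label{th:barrier}
A solution of degree $d$ satisfies $\wn(x^-) \leq d + \sum_j \wn(x_j^+)$. If $x^-$ is near and equality holds, the solution stays on the near side.
\end{lemma}

\begin{proof}
A solution which stays on the near side satisfies equality, for topological reasons. For one which stays on the far side, the inequality is the condition on types. Otherwise, cut the surface along the preimage of a generic circle in $W$ which it crosses, into $\Sigma_{\mathrm{near}}$ and $\Sigma_{\mathrm{far}}$. The boundary computation in \cite[Lemma 11.3]{seidel3} gives the inequality in
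\[
0 < \int_{\partial\Sigma_{\mathrm{near}}} \Big( \gamma - \frac{1}{2\pi}\, d\arg \frac{1}{p(u)} \Big) = d + \sum_j \wn(x_j^+) - \wn(x^-) - \int_{\Sigma_{\mathrm{far}}} d\gamma.
\]
For the equality, apply Stokes to $\gamma$ on $\Sigma_{\mathrm{far}}$, and to the second form on $\Sigma_{\mathrm{near}}$. Since $d\gamma \geq 0$, the desired inequality holds strictly.
\end{proof}

Let $\cC$ be a Floer complex of type $\alpha$. For integers $j \geq \lfloor\alpha\rfloor$, let $\cC_j$ be the subcomplex spanned by orbits with $\wn < j+1$. For $j>\alpha$, set $\gr_j = \cC_j/\cC_{j-1}$. By Lemma \ref{th:barrier}, continuation maps, products and their homotopies respect the filtrations, and $b_Y \in \cC_\ell$.

\subsection{The local model}
Consider $\bC^* \times M \subset \bC P^1 \times M$. Extend the Floer data to it from $p^{-1}(W)$ and the near side, letting the slopes decrease to $-\infty$ towards the fibre at infinity. The resulting complexes compute $\SH^*(\bC^* \times M)$, and are graded by winding number.

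Lemma \ref{th:barrier} applies to maps into $\bC \times M$. If all their limits are near, equality holds, so they stay on the near side. Consequently, $\gr_j$ is the winding number $j$ summand of the model complex. The graded continuation maps, products and thimble cocycles are also those of the model.

\begin{lemma} \label{th:unit}
In $\SH^*(\bC^* \times M)$, the class $s$ is invertible, and $\sigma(y) = s \bullet B(1 \times y)$.
\end{lemma}

\begin{proof}
Let $s_\infty$ be the class associated to the fibre at infinity. The product $s \bullet s_\infty$ counts thimbles with one marked point on each of the two fibres. Lemma \ref{th:compactness} applies to each fibre separately. When the points collide, a sphere of degree one must bubble off. Use a product almost complex structure at that point. Spheres which are nonconstant in $M$ then sweep out a set of codimension at least four. Exactly one sphere $\bC P^1 \times \{\text{point}\}$ passes through each point, and it has weight $1$. Hence $s \bullet s_\infty$ is the unit.

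For the second statement, collide a point on $\{0\} \times M$ with one on $\bC \times Y$, where $Y$ represents $y$. These maps avoid the fibre at infinity, so no sphere of positive degree can appear. The limiting constraint is $\{0\} \times Y$.
\end{proof}

Continuation maps are quasi-isomorphisms on $\cC$ and on the graded pieces, hence on each $\cC_j$ for which both sides are defined. Between types with the same integer part, they therefore have filtered homotopy inverses. Using those, we regard multiplication by $s$ as a chain endomorphism $\mathbf{s}$ of $\cC$, with $\mathbf{s}(\cC_j) \subset \cC_{j+1}$. By Lemma \ref{th:unit},
\begin{equation} \label{eq:graded}
\mathbf{s}: \gr_j \longrightarrow \gr_{j+1} \quad \text{is a quasi-isomorphism for $j>\alpha$.}
\end{equation}

\subsection{Proof of Proposition \ref{th:sequence}}
Take all types close to $0$, so that $\cC_{-1}$ is spanned by the far orbits. The complex $\cC_0$ is a Floer complex of small positive slope. Hence the PSS map identifies its cohomology with $H^*(E)$, by the usual argument \cite{pss}. Likewise, the PSS map of the model identifies $H^*(\gr_0)$ with $H^*(\bC^* \times M)$.

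Define the PSS map using a Morse function whose gradient points to the far side along $p^{-1}(W)$, with ascending manifolds as constraints. The far critical points span a subcomplex which computes $H^*_c(E)$. A thimble with a far constraint cannot achieve equality in Lemma \ref{th:barrier} with a near output. So this subcomplex maps to $\cC_{-1}$. On quotients, we get the PSS map of the model. By the five lemma, the long exact sequence of the pair $(\cC_0,\cC_{-1})$ is identified with
\begin{equation} \label{eq:topological}
\cdots \to H^*_c(E) \xrightarrow{\iota} H^*(E) \to H^*(\bC^* \times M) \to \cdots
\end{equation}

Let $K$ be a compact far cycle, of any codimension. The family $\zeta = 0$, $\zeta' = -r$, $r \in [0,\infty]$, shows that $s \bullet b_K$ is cohomologous to $b_{SK}$, by Lemma \ref{th:collisions}(ii). Its solutions have degree one and a far constraint, so the homotopy lies in $\cC_0$. Therefore, $\mathbf{s}: \cC_{-1} \to \cC_0$ induces $S$.

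Now consider the chain map
\begin{equation} \label{eq:cone}
\mathrm{Cone}\big( \cC_{-1}[s] \xrightarrow{s - \mathbf{s}} \cC_0[s] \big) \longrightarrow \cC,
\end{equation}
which is zero on the first summand and sends $s^jx$ to $\mathbf{s}^jx$ on the second. Filter the cone by allowing polynomials of degree $\leq j-1$ in the first summand and $\leq j$ in the second. On the piece $j = 0$, the map is the identity of $\cC_0$. For $j>0$, the graded piece is the cone of $\cC_{-1} \hookrightarrow \cC_0$, which is quasi-isomorphic to $\gr_0$. It maps to $\gr_j$ by $\mathbf{s}^j$. By \eqref{eq:graded}, the map \eqref{eq:cone} is a quasi-isomorphism. This gives \eqref{eq:sequence}.

The class $\sigma(y)$ comes from $\cC_1$. So it is represented in the cone by a cocycle $(x', x_0 + sx_1)$ with $x'$ constant, and $dx_1 = \pm x'$. By Lemma \ref{th:unit}, $x_1$ represents $1 \times y$ in $\gr_0$. Hence $[x']$ is the image of $\pm 1 \times y$ under the connecting map of \eqref{eq:topological}, which is $\pm\kappa(y)$.

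Finally, right multiplication by a cocycle in $\cC_0$ representing $B(x)$ preserves the filtration. It commutes with $\mathbf{s}$ up to an associativity homotopy, which raises the filtration by at most one. Together, these define an endomorphism of $\mathrm{Cone}(s - \mathbf{s}: \cC[s] \to \cC[s]) \simeq \cC$ which preserves the smaller cone in \eqref{eq:cone}. So $\delta$ intertwines multiplication by $B(x)$ with its action on $H^*(\cC_{-1}) = H^*_c(E)$. That action is the quantum product with $x$, because the homotopy showing that PSS is multiplicative has a far constraint and hence lies in $\cC_{-1}$. The quantum product and cup product have the same integral. This proves \eqref{eq:delta}. \qed

\section{Proofs of the remaining statements\label{sec:conclusion}}

\subsection{The Kodaira--Spencer class}
We have $H^0_c(E) = 0$. Since $M$ is connected, the maps $H^1_c(E) \to H^1(F) \to H^1(E)$ are injective. So $s\iota - S$ is injective in degree one, and \eqref{eq:sequence} gives $\SH^0(E) = \bK[s]$.

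\begin{proof}[Proof of Theorem \ref{th:existence}]
The image of $H^2_c(E) \to H^2(F)$ consists of the classes which vanish on $M$. The kernel of $H^2(F) \to H^2(E)$ is spanned by $[M]$. By \eqref{eq:sequence}, $B(v) = 0$ if and only if there are $f \in \bK[s]$ and $w \in H^2(F)[s]$ with
\begin{equation} \label{eq:kernel}
v = f(s)[M] - (s-S)w, \qquad w|M = 0.
\end{equation}
Divide by $s-S$ with remainder. The first equation then says that $v = f(S)[M]$, and that $w$ is as in \eqref{eq:p}. If $f$ has degree $k$ and leading coefficient $f_k$, the coefficient of $s^{k-1-j}$ in $w$ is $f_kv_j$ plus a combination of $v_0,\dots,v_{j-1}$. Hence the second equation says that $v_j|M = 0$ for all $j<k$, which means $k \leq m$.
\end{proof}

Let $G \supset I$ be the $\bK[s]$-submodule generated by $B(H^*(E))$ and $\sigma(H^*(M))$. The image of $\kappa$ is the kernel of $H^*_c(E) \to H^*(F)$. So Proposition \ref{th:sequence} gives
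\begin{equation} \label{eq:n}
\SH^j(E)/G^j \cong N^j = \{ x \in H^{j+1}(F)[s] \;:\; x|M = 0, \;\; (sx - Sx)|E = 0 \}.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
If $v|M \neq 0$, then \eqref{eq:f} implies that $m<\infty$. Assume from now on that $m<\infty$. Then $v_0,\dots,v_m$ are linearly independent. Otherwise, some $v_0,\dots,v_j$ with $j<m$ would span an $S$-invariant subspace, which would force $v_m|M = 0$. Hence $f$ is unique.

An element of $N^1$ gives a solution of \eqref{eq:kernel} with $v = 0$, so $N^1 = 0$. Moreover, $H^1(F) \to H^1(E)$ is onto, because $[M] \neq 0$. Therefore $\SH^1(E) \subset I$.

Each $\Delta b_Y$ is a coboundary, because the family of rotated thimbles extends over a disc, as in \cite[Lemmas 7.13, 8.3]{seidel3}. Each $[s,b_Y]$ is also a coboundary. For that, use the family $\zeta_0 = 0$, $\zeta' \in \bD$, stretch necks around both points along its boundary, and apply Lemma \ref{th:collisions}(i). By the BV identities, $\Delta$ and $[\cdot,s]$ then vanish on all of $I$. In view of \eqref{eq:change}, neither $\nabla s$ nor $a$ depends on the bounding cochain.
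\end{proof}

\subsection{Proof of Theorem \ref{th:trace}}
Define $\tr = \int_E \delta$. This is onto, because $H^{2n}(E) = 0$.

We first show that $\tr(\sigma(y) \bullet \sigma(y')) = 0$ when $|y| + |y'| = 2n-1$. The product counts degree two thimbles with two $F_0$-points, and we let those points collide. If the bubble tree has degree at most one, then by (a), the two cycles must intersect or be joined by a chain of spheres in $M$. Generically that is impossible, since $2n-1 > \dim M$. So the bubble has degree two. The product therefore lies in the image of $B$, which $\delta$ annihilates.

Under Poincar\'e duality, the image of $\kappa$ is the annihilator of the image of $H^*(F) \to H^*(E)$. By \eqref{eq:delta}, a class is orthogonal to $B(H^*(F))$ if and only if it lies in $G$. Write such a class as $B(x) + \sigma(y)$, with $x \in H^*(E)[s]$. It is orthogonal to $\sigma(H^*(M))$ if and only if $x$ extends to $F$. Hence $I^\perp = I$. A class orthogonal to all of $G$ is in addition annihilated by $\delta$, so
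\begin{equation} \label{eq:g-perp}
G^\perp = B(H^*(F)[s]).
\end{equation}

To prove \eqref{eq:trace}, we write the trace in terms of residues, in the spirit of Poincar\'e duality for Rabinowitz Floer homology \cite{cho}. Take a complex $\cC$ whose type has integer part $-N$, with $N$ large. Set $R_j = H^*(\cC/\cC_j)$ for $j \geq -N$. By \eqref{eq:graded}, $s: R_j \to R_{j+1}$ is an isomorphism. For $j \leq -1$, define
\[
\res: R_j \longrightarrow R_{-1} \longrightarrow H^{*+1}(\cC_{-1}) = H^{*+1}_c(E) \xrightarrow{\int} \bK.
\]
Suppose that $\xi$ is represented in \eqref{eq:cone} by $(\sum_h s^hx_h', \sum_h s^hx_h)$. Then $s^{-j-1}\xi \in R_{-1}$ is represented by $\sum_{h>j} \mathbf{s}^{h-j-1}x_h$, whose differential telescopes to $\pm x_j'$. Fixing the overall sign of $\delta$ accordingly, we get
\begin{equation} \label{eq:residue}
\tr(\xi) = \textstyle\sum_{j \geq 0} \res(s^{-j-1}\xi)\, s^j.
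\end{equation}

Consider the chain maps and homotopies which define $\nabla^c$, and those which prove associativity, $\nabla^c = \nabla + c\,a\bullet$, and the Leibniz rule for multiplication by $s$ \cite[Lemma 11.12, Proposition 11.13]{seidel3}. Each has one variable input. Its other inputs are fixed cochains, such as $s$, $\theta$, or a primitive of $\nabla s - P(s)$, which we keep in complexes of type close to $0$. By Lemma \ref{th:barrier}, they all raise the filtration by at most a constant independent of $N$. The same operations and relations therefore hold on the groups $R_j$, at the cost of increasing $j$ by that constant each time.

We claim that for large $N$,
\begin{equation} \label{eq:flat}
\res(\nabla^{-2}\xi') = \partial \res(\xi') \quad \text{for all $\xi' \in R_{-N}$.}
\end{equation}
It suffices to show that $\int \nabla^{-2}x = \partial\int x$ for cocycles $x \in \cC_{-N}$. We compute this in complexes of finite slope, where the slopes of $x$ and $\theta$ have negative sum. The functional $\int$ counts degree zero maps on a sphere with one input and no output. Indeed, that count is $1$ on $b_{\mathrm{point}}$, because the only degree zero sphere through a generic point is constant.

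Attach such a cap to the output in the definition of $\nabla^{-2}x$. The surface becomes $\bC P^1 \setminus \{0\}$. As in Lemma \ref{th:l}, we obtain $\int \partial x$, plus the family where $\zeta$ ranges over $0<|\zeta| \leq 1$, closed off with framing $\zeta^2$. On the other hand, $\partial\int x$ is $\int \partial x$ plus the family where $\zeta$ ranges over the entire surface. The difference is the closed off family over the disc $|\zeta| \geq 1$. The framing $\zeta^2$ is constant in the coordinate $1/\zeta$, hence extends over that disc. So the difference vanishes, by the argument following \eqref{eq:stokes}. This proves \eqref{eq:flat}.

Now fix $\xi$ and $j$, take $N$ large, and set $\xi' = s^{-j-1}\xi$. By the Leibniz rule and \eqref{eq:main},
\[
s^{-j-1}\nabla^{-2}\xi = \nabla^{-2}\xi' + (j+1)s^{-j-2}P(s)\,\xi \quad \text{in $R_{-1}$.}
\]
Take residues, and use \eqref{eq:residue} and \eqref{eq:flat}. The result is
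\[
\tr(\nabla^{-2}\xi) = \partial\tr(\xi) + \partial_s\big(P\tr(\xi)\big).
\]
Since $\nabla = \nabla^{-2} + 2a\bullet$ and $a = f - P'$, this is \eqref{eq:trace}. \qed

\subsection{Lefschetz fibrations}

\begin{proof}[Proof of Corollary \ref{th:converse}]
If $z^{(1)}|M \neq 0$, then $m = 1$, and Theorem \ref{th:existence} gives the result. Otherwise, we show that $z^{(1)}$ is a multiple of $[M]$. Then so is every $v_j$, and the result follows again.

Up to homotopy, $E$ is obtained from a fibre by attaching $n$-cells. For $n \geq 3$, the restriction $H^2(E) \to H^2(M)$ is therefore injective. So $z^{(1)}|E = 0$, as required.

For $n = 2$, write $z^{(1)} = \sum_A n_A q^{\omega_F(A)} A$, summing over $A \cdot M = 1$. For generic almost complex structures, spheres of Chern number one in a four-manifold are immersed. Every Cauchy--Riemann operator on their normal bundle is invertible \cite{hls}, so they count positively. Hence $n_A \geq 0$. If $z^{(1)} \cdot M = \sum_A n_Aq^{\omega_F(A)}$ vanishes, then so does $z^{(1)}$.
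\end{proof}

\begin{proof}[Proof of Corollary \ref{th:complete}]
In case (ii), $H^2(F)$ is two-dimensional, so \eqref{eq:seidel-assumption} holds \cite[Application 2.8]{seidel3}. Thus $\deg(f) \leq 1$ in both cases. The formulae then determine $\nabla$ on $G$, and show that it preserves $G$. For arbitrary $\xi$, and $\xi' \in G$, they determine
\[
\tr(\nabla\xi \bullet \xi') = \tr(\nabla(\xi \bullet \xi')) - \tr(\xi \bullet \nabla\xi').
\]
By \eqref{eq:n} and \eqref{eq:g-perp}, $\nabla$ is determined on $\SH^j(E)$ whenever $N^j = 0$ or $H^j(F) = 0$. In case (i), the first condition holds for even $j$, and the second for odd $j$.

In case (ii), $H^{2n-1}(F) = 0$. We show that $N^j = 0$ for all other $j$. Let $h$ be the hyperplane class. Then $H^*(M)$ is spanned by the powers of $h$ and by the vanishing cycles, and $i_*$ annihilates the latter. Take a nonzero $x = x_ds^d + x_{d-1}s^{d-1} + \cdots \in N^j$. Since $x_d|E = 0$, the class $x_d$ is a nonzero multiple of $[M]h^k$, where $j = 2k+1$ and $k \leq n-1$. Since $(x_{d-1} - Sx_d)|E = 0$ and $x_{d-1}|M = 0$, we also have $(Sx_d)|M = 0$.

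Suppose that $k \leq n-2$, and consider $\int_M S([M]h^k)\, h^{n-2-k}$. The sections of least area are the lines which rule the exceptional divisor \cite[Application 2.8]{seidel3}. So the leading coefficient of this integral is the degree of the base locus. That is nonzero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the statements in Example \ref{th:cubic}]
The given class is K\"ahler, by Nakai's criterion. Let $g$ be the involution $z \mapsto D_1 + D_2 - z$, defined by the fibrewise group law. It exchanges $D_1$ and $D_2$, and acts by $-1$ on $[M]^\perp/[M]$. Its invariant subspace in $H^2(F)$ is therefore spanned by $[M]$ and $[\omega_F]$. For every integral class $A$,
\[
A + gA \equiv (A \cdot M)([D_1] + [D_2]) \mod \bZ[M].
\]
Our sign is $+1$ on $[M]$, and $-1$ on $[D_1] + [D_2]$. So the weights of $A$ and $gA$ differ by $(-1)^{A \cdot M}$. Consequently, $g$ anticommutes with $S$, and commutes with $[M] \ast^{(2)}$.

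It follows that $v_1$ is anti-invariant, which implies that $v_1|M = 0$ and $[M] \ast^{(2)} v_1 = 0$. In particular, \eqref{eq:seidel-assumption} fails. The sections of least area are $D_1$ and $D_2$, so $v_1 = q^{\mu-1}([D_2] - [D_1]) + \cdots$. Since $S$ is self-adjoint,
\[
v_2 \cdot M = v_1 \cdot v_1 = -2q^{2\mu-2} + \cdots \neq 0.
\]
Hence $m = 2$, and the classes $v_0$ and $v_2$ span the invariant subspace. So $v = c_3v_2 + c_0v_0$ for some $c_3, c_0 \in \bK$. From $v \cdot M = 2q^{-1}$, we get $c_3 = -q^{1-2\mu} + \cdots$. Theorems \ref{th:existence} and \ref{th:main} now apply with $f = c_3s^2 + c_0$, and give
\[
\nabla s = c_3s^3 + (c_0 - 4z^{(2)}c_3)\,s. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{beilinson}
A.~Beilinson. Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra. {\em Funct. Anal. Appl.}, 12, 1978.

\bibitem{cho}
K.~Cieliebak, N.~Hingston, and A.~Oancea. Poincar\'e duality for loop spaces. arXiv:2008.13161.

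\bibitem{diogo-lisi}
L.~Diogo and S.~Lisi. Symplectic homology of complements of smooth divisors. {\em J. Topology}, 12, 2019.

\bibitem{dubrovin}
B.~Dubrovin. Geometry of 2D topological field theories. In {\em Integrable systems and quantum groups}, Lecture Notes in Math. 1620. Springer, 1996.

\bibitem{gp1}
S.~Ganatra and D.~Pomerleano. A log PSS morphism with applications to Lagrangian embeddings. {\em J. Topology}, 14, 2021.

\bibitem{gp2}
S.~Ganatra and D.~Pomerleano. Symplectic cohomology rings of affine varieties in the topological limit. {\em Geom. Funct. Anal.}, 30, 2020.

\bibitem{hls}
H.~Hofer, V.~Lizan, and J.-C.~Sikorav. On genericity for holomorphic curves in four-dimensional almost-complex manifolds. {\em J. Geom. Anal.}, 7, 1997.

\bibitem{mcduff-salamon}
D.~McDuff and D.~Salamon. {\em $J$-holomorphic curves and symplectic topology}. Amer. Math. Soc., second edition, 2012.

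\bibitem{mclean}
M.~McLean. Symplectic homology of Lefschetz fibrations and Floer homology of the monodromy map. {\em Selecta Math.}, 18:473--512, 2012.

\bibitem{pss}
S.~Piunikhin, D.~Salamon, and M.~Schwarz. Symplectic Floer--Donaldson theory and quantum cohomology. In {\em Contact and symplectic geometry}, pages 171--200. Cambridge Univ. Press, 1996.

\bibitem{pomerleano-seidel}
D.~Pomerleano and P.~Seidel. Symplectic cohomology relative to a smooth anticanonical divisor. arXiv:2408.09039.

\bibitem{seidel2half}
P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II 1/2. {\em Adv. Theor. Math. Phys.}, 20:883--944, 2016.

\bibitem{seidel3}
P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. III. {\em J. Differential Geom.}, 117, 2021. Numbering follows arXiv:1608.04012.

\bibitem{seidel4}
P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. IV. arXiv:1709.06018.

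\bibitem{seidel8}
P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VIII. arXiv:2106.00803.

\bibitem{tonkonog}
D.~Tonkonog. From symplectic cohomology to Lagrangian enumerative geometry. {\em Adv. Math.}, 352, 2019.

\bibitem{wilkins}
N.~Wilkins. $S^1$-localisation by pseudocycles, lifts to $S^1$-localisation of moduli spaces, and application to invariants of $S^1$-equivariant symplectic cohomology. arXiv:2212.06044.

\end{thebibliography}

\end{document}
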